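\documentclass{amsproc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\bin}{\mathcal{B}_{\mathrm{in}}}
\newcommand{\bout}{\mathcal{B}_{\mathrm{out}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An extension of the Pentagon hyperk\"ahler metric through deformed twistor lines}
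\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaiotto, Moore and Neitzke proposed to build hyperk\"ahler metrics on torus fibrations from the solutions of a nonlinear Riemann-Hilbert problem. A theorem of Garza states that in the Pentagon example, for large $R$, the metric extends smoothly over the two nodal fibers. We give a short proof. Near such a fiber we regard the solutions as curves in the twistor space of one fixed Ooguri-Vafa manifold. The jumps that this model lacks combine into a single exponentially small Hamiltonian flow and its conjugate. The implicit function theorem then produces the curves at all points at once, the node included, and the extended holomorphic symplectic form is given by a formula that is visibly smooth.
\end{abstract}

\maketitle

\section{Introduction}

Many hyperk\"ahler metrics are known only through existence theorems. Gaiotto, Moore and Neitzke \cite{GMN} proposed a concrete description of those that live on complex integrable systems. One starts with a torus bundle $\cM'$ over the complement of a divisor $D$ in a base $\cB$, and with a parameter $R>0$. A Riemann-Hilbert problem in the twistor variable $\zeta$ produces functions $\cX_\gamma(\zeta)$ on $\cM'$, which serve as Darboux coordinates for the holomorphic symplectic forms of a metric $g$. This metric is expected to extend to a manifold $\cM$ with singular fibers over $D$ \cite[\S7]{Nei}.

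In the simplest example $g$ is the Ooguri-Vafa metric \cite{OV,GW}. The first nonlinear example is the Pentagon, and there the extension is the main theorem of Garza \cite[Theorem 2.3]{GaI}. His argument follows the integral equation for the $\cX_\gamma$ all the way to $D$, where its integrands stop decaying. It uses saddle-point estimates and boundary problems with discontinuous and vanishing jumps from a companion paper \cite{GaII}, two successive gauge transformations, a separate extension of the derivatives, and a comparison of metrics at the node.

Our proof takes no limit of the integral equation and uses no result of \cite{GaI,GaII}. Let $e$ be the charge that vanishes at a point of $D$. The jumps due to $\pm e$ are the large ones, but they are only coordinate changes on the Ooguri-Vafa twistor space, which is smooth. By the Pentagon identity, the remaining jumps on \emph{both} sides of the wall are the time-one flow of one small holomorphic vector field on that space, together with its conjugate. We deform each twistor line so that it jumps by this flow, holding fixed its point over $\zeta=0$. The deformation uses only the normal bundle of the line, so the node needs no special treatment.

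Several ingredients are borrowed. The contraction argument away from $D$ and the analytic continuation of the magnetic coordinate around $D$ come from \cite{GMN}. Collecting the jumps on one pair of rays, and changing the torus coordinates near $D$, are ideas used in \cite{GaI}. Fredrickson and Zimet \cite{FZ} construct general models of Ooguri-Vafa type and announce an iteration scheme that starts from them; we also perturb around the model. Deforming twistor lines goes back to Kodaira \cite{Kod} and Penrose \cite{Pen}; see \cite{APSV} for Hamiltonian perturbations and \cite{AMS} for their $\bar\partial$ form. Besides the defining data and basic twistor theory, the one result we import is the classical description of the Ooguri-Vafa space (Theorem \ref{thm:ov}).

Section \ref{sec:data} fixes the data and states the theorem. Section \ref{sec:ov} prepares the model. Section \ref{sec:pent} solves the Riemann-Hilbert problem outside two small discs. Section \ref{sec:sing} treats the discs and finishes the proof. Its last subsection, which the proof does not use, shows that the gauge transformation in the statement cannot be omitted.

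\section{Integrable Systems Data}\label{sec:data}

The Pentagon data are described in \cite[\S8]{Nei} and \cite[\S5.1]{GaI}. Here $\cB=\CC$, $D=\{\pm2\}$ and $\cB'=\cB\setminus D$. The lattice $\Gamma_u$ is the first homology of the curve $y^2=t^3-3t+u$, and $Z_\gamma=\frac1\pi\oint_\gamma y\,dt$. The intersection pairing is such that $\im(dZ_\alpha/dZ_\beta)>0$ when $\pair\alpha\beta=1$. The invariants $\Omega(\gamma;u)$ equal $0$ or $1$, and in the second case we call $\gamma$ \emph{active}. We use the following features of these data.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A closed curve $W$ through $D$, the wall, separates $\cB$ into $\bin$ and $\bout$. On $\bin$ the active charges are $\pm\gamma_1,\pm\gamma_2$, with $\pair{\gamma_1}{\gamma_2}=1$ and $\im(Z_{\gamma_2}/Z_{\gamma_1})>0$. This ratio is real only on $W$. It is positive on one arc of $W\setminus D$ and negative on the other. Across these arcs its imaginary part changes sign, and $\pm(\gamma_1+\gamma_2)$, respectively $\pm(\gamma_1-\gamma_2)$, become active too.
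\item\label{D2} Put $(m,e)=(\gamma_1,\gamma_2)$ near $u=2$ and $(m,e)=(-\gamma_2,\gamma_1)$ near $u=-2$. Then $a=Z_e$ is a coordinate centered at that point, the monodromy is $m\mapsto m+e$, and
\[ Z_m=\frac{a}{2\pi i}(\log a-1)+f(a),\qquad f\text{ holomorphic},\quad f(0)\ne0. \]
\item\label{D3} Outside any neighborhood of $D$, the $|Z_\gamma|$ with $\gamma$ active are bounded below, and the ratios $dZ_\alpha/dZ_\beta$ with $\alpha,\beta$ active and $\pair\alpha\beta=1$ lie in a compact subset of the upper half-plane. At infinity $|Z_\gamma|\asymp|u|^{5/6}$ and $|dZ_\gamma/du|\asymp|u|^{-1/6}$. (The behavior at infinity is seen by rescaling $t$ by $u^{1/3}$.)
\end{enumerate}

A point of $\cM'$ is a pair $(u,\theta)$, where $u\in\cB'$ and $\theta:\Gamma_u\to\RR/2\pi\mathbb Z$ satisfies $\theta_\gamma+\theta_{\gamma'}=\theta_{\gamma+\gamma'}+\pi\pair\gamma{\gamma'}$. We write
\[ z_\gamma=\pi RZ_\gamma,\qquad \cX^\sfl_\gamma=\exp(z_\gamma/\zeta+i\theta_\gamma+\bar z_\gamma\zeta),\qquad s(\zeta)=|\zeta|+|\zeta|^{-1},\qquad F^\dagger(\zeta)=\overline{F(-1/\bar\zeta)}. \]
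The \emph{BPS rays} are the $\ell_\gamma=Z_\gamma\RR_-$ with $\gamma$ active. Note that
\begin{equation}\label{eq:decay}
|\cX_\gamma^\sfl(\zeta)|=\exp\bigl(-|z_\gamma|\,s(\zeta)\cos\angle(\zeta,\ell_\gamma)\bigr).
\end{equation}

On the torus of twisted characters, $X_\gamma X_{\gamma'}=(-1)^{\pair\gamma{\gamma'}}X_{\gamma+\gamma'}$, let $T_\gamma$ be the birational map that multiplies each $X_{\gamma'}$ by $(1-X_\gamma)^{\pair\gamma{\gamma'}}$. It is called $\mathcal K_\gamma^{-1}$ in \cite{GaI}. If $\pair\alpha\beta=1$, these maps preserve $d\log X_\alpha\wedge d\log X_\beta$ and satisfy the Pentagon identity
\begin{equation}\label{eq:pent}
T_\beta\circ T_\alpha=T_\alpha\circ T_{\alpha+\beta}\circ T_\beta .
\end{equation}
Indeed, both sides send $(X_\alpha,X_\beta)$ to $\bigl(X_\alpha/(1-X_\beta+X_\alpha X_\beta),\,X_\beta(1-X_\alpha)\bigr)$.

A \emph{solution of the Riemann-Hilbert problem at $(u,\theta)$} is a twisted character $\cX(\zeta)$, $\zeta\in\CC^\times$, such that:
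\begin{enumerate}[label=(\arabic*)]
\item $\cX$ is meromorphic on each closed sector between consecutive BPS rays;
\item $\cX$ changes to $T_\gamma\cX$ when $\zeta$ crosses $\ell_\gamma$ counterclockwise (on $W$, where $\ell_\alpha=\ell_\beta$, the jump is \eqref{eq:pent});
\item $\cX_{-\gamma}^\dagger=\cX_\gamma$;
\item $\cX_\gamma/\cX^\sfl_\gamma$ has a positive limit as $\zeta\to0$.
\end{enumerate}
We call the solution \emph{small} if $\cX_\gamma=\cX^\sfl_\gamma e^{h_\gamma}$ with $|h_\gamma|\le1$ for all $\zeta$ and all active $\gamma$. The integral equation of \cite{GMN} reads
\begin{equation}\label{eq:gmn}
h_\gamma=-\sum_{\gamma'\text{ active}}\pair\gamma{\gamma'}\,\cC_{\ell_{\gamma'}}\log(1-\cX_{\gamma'}),\qquad
\cC_rF(\zeta)=\frac1{4\pi i}\int_r\frac{d\zeta'}{\zeta'}\,\frac{\zeta'+\zeta}{\zeta'-\zeta}\,F(\zeta').
\end{equation}
We need one property of this transform.
\begin{enumerate}
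\item[(C)] Let $F$ be holomorphic and $O(e^{-ks(\zeta)})$, $k>0$, in a sector of fixed opening around the ray $r$. Then $\cC_rF$ is bounded, jumps by $F$ across $r$, and tends to $\pm\frac1{4\pi i}\int_rF\,d\zeta'/\zeta'$ at $0$ and $\infty$. For $k\ge1$ it is $O(e^{-k})$ uniformly in $\zeta$.
\end{enumerate}
The jump is Plemelj's formula. For the rest, turn the contour away from $\zeta$, so that $(\zeta'+\zeta)/(\zeta'-\zeta)$ is bounded, and use dominated convergence.

A smooth family of solutions defines closed $2$-forms
\begin{equation}\label{eq:form}
\sigma(\zeta)=4\pi^2R\,\varpi(\zeta)=d\log\cX_\alpha\wedge d\log\cX_\beta,\qquad\pair\alpha\beta=1,
\end{equation}
where $d$ is taken at fixed $\zeta$. They have no jumps, and they satisfy $\sigma^\dagger=\sigma$ and $\sigma\wedge\sigma=0$. We call a family of closed $2$-forms on a $4$-manifold \emph{hyperk\"ahler} if it satisfies these two identities and
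\begin{equation}\label{eq:hk}
\sigma(\zeta)=\zeta^{-1}\sigma_{-1}+\sigma_0+\zeta\sigma_1,\qquad\sigma_{-1}\wedge\bar\sigma_{-1}\text{ nowhere zero}.
\end{equation}
In that case $\varpi=-\frac i{2\zeta}(\omega_1+i\omega_2)+\omega_3-\frac{i\zeta}2(\omega_1-i\omega_2)$, with closed real forms such that $\omega_j\wedge\omega_k=\delta_{jk}\,\omega_3^2$ and $\omega_3^2\neq0$. Such a triple determines algebraically a definite metric, and closedness makes it hyperk\"ahler \cite[Lemma 6.8]{Hit}. On a connected manifold it suffices to check the sign of the metric at one point. The family $\cX^\sfl$ gives the semiflat metric $g^\sfl$, which is positive.

\subsection{Statement of Results}

Let $\cM\to\cB$ be obtained from $\cM'$ by inserting a nodal fiber over each point of $D$ as in the Ooguri-Vafa space (Section \ref{sec:ov}). Near such a fiber, $\cM$ is a circle fibration over the space of pairs $(a,\theta_e)$, with one circle collapsed to a point as in Taub-NUT space. This is the extension described in \cite[Theorem 2.2]{GaI}. Given $L$, let $\Delta\subset\cB$ be the union of the two discs $\pi R|a|\le L$.

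\begin{theorem}\label{thm:main}
There is a constant $L$ such that, for all large $R$, there exist a complete hyperk\"ahler metric $g$ on $\cM$, functions $\cX_\gamma(p,\zeta)$ for $p\in\cM'$, and a smooth fiber-preserving map $\Theta:\cM'\to\cM'$ with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every $p\in\cM'$, $\cX(p,\cdot)$ solves the Riemann-Hilbert problem at $\Theta(p)$. On $\cM'$ the metric $g$ is the one determined by these Darboux coordinates through \eqref{eq:form}.
\item Over $\cB\setminus\Delta$, $\Theta$ is the identity and $\cX(p,\cdot)$ is the unique small solution. Off the wall it satisfies \eqref{eq:gmn}.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.3]{GaI}, with the gauge transformation of the angles near $D$ written into the statement. In \cite[Theorem 2.1]{GaI} the solution with the original angles is obtained only for $R$ large depending on $u$, and (b) covers that range. Over $\Delta$ the $\cX_\gamma$ may have isolated zeros and poles in $\zeta$, as they may in \cite[\S6]{GaI}. There \eqref{eq:form} is read off a discrete set of $\zeta$.

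Below, $c$ and $C$ are positive constants independent of $R$. In bounds of the form $O(e^{-cL})$ the constants are also independent of $L$. We fix $L$ large first, and then take $R$ large.

\section{The Ooguri-Vafa Case}\label{sec:ov}

Over the punctured disc $0<|A|<5L$ take the local system of \ref{D2}, with only $\pm e$ active, and with
\[ z_e^\ov=A,\qquad z_m^\ov=\frac A{2\pi i}\Bigl(\log\frac A\Lambda-1\Bigr),\qquad\Lambda>0. \]
Let $\cN'$ be the corresponding torus bundle. Equation \eqref{eq:gmn} is now a formula:
\begin{equation}\label{eq:ov}
\begin{split}
\cX_e^\ov&=\exp(A/\zeta+i\theta_e+\bar A\zeta),\\
\cX_m^\ov&=\exp\bigl(z_m^\ov/\zeta+i\theta_m+\overline{z_m^\ov}\,\zeta-\cC_{\ell_e}\log(1-\cX^\ov_e)+\cC_{\ell_{-e}}\log(1-\cX^\ov_{-e})\bigr).
\end{split}
\end{equation}

\begin{theorem}[{\cite{OV}, \cite[\S3]{GW}, \cite[\S4]{GMN}; reviewed in \cite[\S2]{Tul}}]\label{thm:ov}
For $\Lambda$ large enough, the family $\sigma^\ov=d\log\cX_m^\ov\wedge d\log\cX_e^\ov$ extends to a hyperk\"ahler family on a smooth manifold $\cN\supset\cN'$, with complex structures $J_\zeta$, $\zeta\in\PP$. The functions $A$ and $e^{i\theta_e}$ are smooth on $\cN$. The map $A$ is proper onto the disc and $J_0$-holomorphic, its fiber $\cN\setminus\cN'$ over $0$ is a torus with one node, and the node is its only critical point. The vector field $\partial/\partial\theta_m$ generates a triholomorphic circle action on $\cN$ that fixes only the node. On $\cN'$,
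\begin{equation}\label{eq:ovres}
\sigma^\ov_{-1}\equiv-i\,dA\wedge(d\theta_m-\tau^\ov d\theta_e)\mod dA\wedge d\bar A,
\end{equation}
where $\im\tau^\ov>0$ is a constant multiple of the Gibbons-Hawking potential.
\end{theorem}

We fix such a $\Lambda$, so that $\cN$ does not depend on $R$, and write $\cN_\rho=\{|A|\le\rho\}$. The manifold $\cM$ is obtained by gluing a copy of $\cN$ to $\cM'$ at each point of $D$, with $A=\pi Ra$ and the same angles.

The twistor space $\cZ=\cN\times\PP$, with the structure $J_\zeta$ on $\cN\times\{\zeta\}$, is a complex manifold. The involution $(q,\zeta)\mapsto(q,-1/\bar\zeta)$ is antiholomorphic, each line $\{q\}\times\PP$ has normal bundle $\mathcal O(1)^{\oplus2}$, and $\sigma^\ov$ is a holomorphic symplectic form along the fibers, with simple poles at $\zeta=0,\infty$ \cite[\S3(F)]{HKLR}. The function $\cX_e^\ov$ is holomorphic on $\cN\times\CC^\times$, and $\cX_m^\ov$ is holomorphic on $\cN'\times\CC^\times$ away from its jumps.

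Let $\zeta$ range over the universal cover $\widetilde\CC^\times$ and put $\vartheta=\arg\zeta-\arg A$. The ray $\ell_{-e}$ is at $\vartheta=0$ and $\ell_e$ is at $\vartheta=\pi$. Define
\begin{equation}\label{eq:x}
x=\begin{cases}
\cX_m^\ov\,(1-\cX^\ov_{-e}),&-\pi<\vartheta<0,\\
\cX_m^\ov,&0<\vartheta<\pi,\\
\cX_m^\ov\,(1-\cX^\ov_e),&\pi<\vartheta<2\pi.
\end{cases}
\end{equation}
The extra factors cancel the jumps. Increasing $\arg A$ by $2\pi$ replaces $\cX^\ov_m$ by $\cX^\ov_{m+e}=-\cX^\ov_e\cX^\ov_m$, which turns the first expression into the third. Thus $x$ is a single-valued holomorphic function on $\cN'\times\widetilde\CC^\times$.

\begin{lemma}\label{lem:x}
The function $x$ extends holomorphically to $\cN\times\widetilde\CC^\times$. On $\cN_{4L}$ it satisfies $|x|\le e^{Cs(\zeta)}$ for $|\arg\zeta|\le\pi/4$.
\end{lemma}

\begin{proof}
The vector field $k=\partial/\partial\theta_m$ is holomorphic on $\cZ$, and $kx=ix$. So the flow $F_t$ of $J_\zeta k$ is holomorphic, and $x=e^t\,x\circ F_t$ along flow segments that avoid $\{A=0\}$. These segments start from a dense set, since $\{A=0\}$ has real codimension two. Away from the node, $\ker dA$ is spanned by $k$ and $J_0k$, so it does not contain $J_\zeta k$ when $\zeta\ne0,\infty$. Hence $e^t\,x\circ F_t$, for small $t\neq0$, extends $x$ across any smooth point of the singular fiber. What remains of $\cN\times\widetilde\CC^\times$ has complex codimension two, and Hartogs' theorem applies. The bound holds on $|A|=4L$ by \eqref{eq:ov} and (C), and inside by the maximum principle for $J_\zeta$.
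\end{proof}

For $p\in\cN'$ and $\zeta\notin\ell_{\pm e}(p)$, the germ of $\cX^\ov_\gamma(\cdot,\zeta)$ at $p$ therefore continues to a $J_\zeta$-meromorphic function on $\cN$. We denote it by $\cX^p_\gamma(q,\zeta)$. Explicitly, $\cX^p_e=\cX_e^\ov$, and $\cX_m^p$ is found by solving \eqref{eq:x} for $\cX^\ov_m$, with $\vartheta$ evaluated at $p$ instead of $q$. By continuation, $\cX^p(q,\cdot)$ satisfies (3) and jumps by $T_{\pm e}$ across $\ell_{\pm e}(p)$. For $q$ in a neighborhood of $p$ independent of $\zeta$, it is given by \eqref{eq:ov} at $q$, with the contours held at $\ell_{\pm e}(p)$.

\section{The Pentagon Case}\label{sec:pent}

\subsection{Monodromy Data}

Call a basis $(\alpha,\beta)$ with $\pair\alpha\beta=1$ \emph{adapted} at $u$ if $\angle(\ell_\alpha,\ell_\beta)<3\pi/4$ and the active charges near $u$ are $\pm\alpha,\pm\beta$, together with $\pm(\alpha+\beta)$ where $\im(Z_\beta/Z_\alpha)<0$. By \ref{D1}, every $u\in\cB'$ has an adapted basis. On $\bin$ and $W$, take $(\gamma_1,\gamma_2)$ or $(\gamma_2,-\gamma_1)$. On $\bout$, some three consecutive rays among the six span at most $2\pi/3$, and we take the outer two.

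When working near a point of $D$, we multiply $Z$ and $\zeta$ by a common phase so that $f(0)<0$. The direction $\arg a=-\pi/2$ then points into $\bin$, and we use this branch of $\arg a$ for the active charge $m$ there. The form of \ref{D2} is unchanged. For small $a$,
\begin{equation}\label{eq:bases}
(m,e)\text{ is adapted if }-\tfrac{3\pi}2\le\arg a\le-\tfrac\pi2,\qquad(-e,m)\text{ is adapted if }-\tfrac\pi2\le\arg a\le\tfrac\pi2 .
\end{equation}

Let $(\alpha,\beta)$ be adapted and let $r$ bisect $\ell_\alpha$ and $\ell_\beta$. An \emph{arrangement} is a list of rays, either $(r_\alpha,r_\beta)$ or $(r_\beta,r_{\alpha+\beta},r_\alpha)$, in counterclockwise order in the open half-plane centered on $r$, with $\angle(r_\gamma,\ell_\gamma)\le7\pi/16$. Put $r_{-\gamma}=-r_\gamma$. Each arrangement has a Riemann-Hilbert problem (1)--(4), with jump $T_\gamma$ on $r_\gamma$. Rays may coincide, and their jumps are then applied in the listed order. The BPS rays form an arrangement.

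\begin{lemma}\label{lem:move}
The solutions at $(u,\theta)$ for any two arrangements correspond bijectively, by applying a product of maps $T_\gamma^{\pm1}$ in each sector. In particular $\sigma$ is unchanged. If $|z_\alpha|,|z_\beta|\ge L$ and $|h_\alpha|,|h_\beta|\le1$, then $h$ changes by $O(e^{-cL})$.
\end{lemma}

\begin{proof}
To turn $r_\gamma$ counterclockwise without passing another ray, replace $\cX$ by $T_\gamma^{-1}\cX$ in the sector swept out. To turn it clockwise, use $T_\gamma$. Doing the same for $r_{-\gamma}$ preserves (3). If the sector lies within $7\pi/16$ of $\ell_\gamma$, then by \eqref{eq:decay} the factor $1-\cX_\gamma$ tends to $1$ there as $\zeta\to0$, so (4) is preserved. Under the last hypothesis this factor is $1+O(e^{-cL})$. In this way we can turn all the rays of an arrangement to $r$, the nearest first. By \eqref{eq:pent}, the resulting problem is the same for every arrangement.
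\end{proof}

\subsection{Solutions}

\begin{proposition}\label{prop:far}
For $L$ and then $R$ large, there is a unique small solution at each point of $\cM'$ over $\cB\setminus\Delta$. Off the wall it satisfies \eqref{eq:gmn}. These solutions define a smooth hyperk\"ahler family, whose metric is asymptotic to $g^\sfl$ as $u\to\infty$.
\end{proposition}

\begin{proof}
By \ref{D2} and \ref{D3}, $|z_\gamma|\ge L$ outside $\Delta$ for all active $\gamma$. Choose an adapted basis at a given point, and put $r_\alpha=e^{-i\pi/16}r$ and $r_\beta=e^{i\pi/16}r$. These fixed rays form an arrangement at all nearby points, on either side of the wall. Consider the equation
\begin{equation}\label{eq:four}
h_\gamma=-\sum_{\gamma'=\pm\alpha,\pm\beta}\pair\gamma{\gamma'}\,\cC_{r_{\gamma'}}\log\bigl(1-\cX^\sfl_{\gamma'}e^{h_{\gamma'}}\bigr),
\end{equation}
with $h$ additive in $\gamma$. Its unknowns are the bounded continuous functions $h_\alpha$ on $\pm r_\alpha$ and $h_\beta$ on $\pm r_\beta$. The kernels are bounded, because $h_\alpha$ is an integral over $\pm r_\beta$ and vice versa. By \eqref{eq:decay}, on the ball $\sup|h_\alpha|,\sup|h_\beta|\le2$ the right side for $h_\alpha$ is $O(e^{-c|z_\beta|})$, and so are its first derivatives in $h$ and in the parameters $(z_\alpha,z_\beta,\theta)$. The same holds with $\alpha,\beta$ exchanged. For large $L$ we thus have a contraction, whose fixed point is smooth in the parameters.

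Equation \eqref{eq:four} now defines $h$ for all $\zeta$. It shows that $h_\gamma$ is holomorphic and small within $\pi/32$ of $\pm r_\gamma$, so (C) applies to the integrands and their parameter derivatives $\nabla$. Hence the jumps are the required ones, $h$ and $\nabla h$ have limits at $0$ and $\infty$, $h(0)=-h(\infty)$, and
\begin{equation}\label{eq:est}
|h_\alpha|+|\nabla h_\alpha|=O(e^{-c|z_\beta|}),\qquad|h_\beta|+|\nabla h_\beta|=O(e^{-c|z_\alpha|}).
\end{equation}
Since $(\cC_rF)^\dagger=\cC_{-r}F^\dagger$, the function $-h^\dagger$ also solves \eqref{eq:four}, so it equals $h$. This gives (3) and shows that $h(0)$ is real. Lemma \ref{lem:move} turns $\cX^\sfl e^h$ into a small solution for the BPS rays.

Conversely, move any small solution to our arrangement; then $|h_\alpha|,|h_\beta|\le2$. The two sides of \eqref{eq:four} are bounded and have the same jumps, so they differ by a constant. Each takes opposite values at $0$ and $\infty$, by (3), (4) and (C), so the constant is zero. This proves uniqueness. The same argument on the BPS rays gives \eqref{eq:gmn}.

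The form $\sigma$ is smooth, and holomorphic in $\zeta\in\CC^\times$. Its poles at $0$ and $\infty$ are simple, because $dh$ is bounded and $dz_\alpha\wedge dz_\beta=0$. With $\tau=dZ_\alpha/dZ_\beta$,
\[ \sigma_{-1}=-i\,dz_\beta\wedge(d\theta_\alpha-\tau\,d\theta_\beta+E),\qquad E=-i\,dh_\alpha(0)+i\tau\,dh_\beta(0). \]
So \eqref{eq:hk} holds if the form in parentheses maps the tangent planes of the torus fibers isomorphically to $\CC$. This is the case if $1+|\tau|\le C\im\tau$ and $E$ is small enough along the fibers. Outside a fixed small neighborhood of $D$, both conditions follow from \ref{D3} and \eqref{eq:est}. Inside it, use $(\alpha,\beta)=(m,e)$, for which \eqref{eq:est} holds by \eqref{eq:bases}. Then $\tau=\frac1{2\pi i}\log a+f'(a)$ satisfies the first condition and is $O(\log R)$ outside $\Delta$. Therefore $E=O(e^{-cL})+O(e^{-cR}\log R)$ along the fibers.

Finally, in the coframe $dz_\beta,d\bar z_\beta,d\theta_\alpha,d\theta_\beta$ the coefficients of the semiflat family depend only on $\tau$. By \ref{D3} and \eqref{eq:est}, the corrections to them tend to zero as $u\to\infty$.
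\end{proof}

\section{Extension to the Singular Fibers}\label{sec:sing}

\subsection{Deformation of twistor lines}

For a map $\phi:\PP\to\cN$ put $\bar\partial\phi=\frac12(d\phi+J_\zeta\circ d\phi\circ i)$. This vanishes exactly when the graph of $\phi$ is holomorphic in $\cZ$. By a \emph{perturbation} we mean a smooth field of antilinear maps $v(q,\zeta):T_\zeta\PP\to(T_q\cN,J_\zeta)$ over $\cN_{3L}\times\PP$. A map or a perturbation is \emph{real} if it is invariant under $\zeta\mapsto-1/\bar\zeta$.

\begin{lemma}\label{lem:ift}
Let $v_p$, $p\in\cN_{2L}$, be a smooth family of real perturbations. Suppose that $v_p$ and its first derivatives in $p$ have $C^4$ norm at most $\epsilon$. If $\epsilon$ is small enough, there are real maps $\phi_p$ in the H\"older space $C^{1,1/2}(\PP,\cN)$, depending smoothly on $p$, with
\[ \bar\partial\phi_p=v_p(\phi_p(\zeta),\zeta),\qquad\phi_p(0)=p. \]
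In this space $\phi_p$ differs from the constant map $p$ by $O(\epsilon)$, together with its first derivatives in $p$.
\end{lemma}

\begin{proof}
Near a point $p_0$, choose a chart and a quaternion-linear trivialization of $T\cN$. Then $(\phi,v)\mapsto(\bar\partial\phi-v(\phi,\cdot),\,\phi(0))$ takes values in a fixed Banach space, the real $(0,1)$-forms of class $C^{0,1/2}$ times $\RR^4$. For $v$ in $C^k$, $k\geq4$, this map is of class $C^{k-2}$. At $(p_0,0)$ its derivative in $\phi$ is $\dot\phi\mapsto(\bar\partial\dot\phi,\dot\phi(0))$, acting on real sections of the normal bundle $\mathcal O(1)^{\oplus2}$. Since $H^1(\mathcal O(1))=0$, the operator $\bar\partial$ is onto, and averaging shows that it remains onto for real sections. Its real kernel has dimension $\dim_\CC H^0(\mathcal O(1)^{\oplus2})=4$, so it consists of the constant maps to $T_{p_0}\cN$. The derivative is therefore an isomorphism.

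The implicit function theorem gives a locally unique solution $\phi(p,v)$ with $\phi(p,0)\equiv p$. These local solutions patch together over the compact set $\cN_{2L}$ for $v$ small in $C^4$. Put $\phi_p=\phi(p,v_p)$. The case $k=4$ gives the estimate, and letting $k$ increase gives smoothness in $p$.
\end{proof}

\subsection{Solutions and a gauge transformation}

Fix a point of $D$, normalized as in \eqref{eq:bases}. The Pentagon and Ooguri-Vafa central charges are related by $z_e=z_e^\ov$ and $z_m=z_m^\ov+b$, where
\[ b=\pi R\,f\Bigl(\frac A{\pi R}\Bigr)+\frac{iA}{2\pi}\log\frac{\pi R}\Lambda \]
is holomorphic in $A$, also at $A=0$. For large $R$,
\begin{equation}\label{eq:b}
b=\pi Rf(0)+O(\log R),\qquad b'=O(\log R),\qquad\im b'>0 .
\end{equation}

\subsubsection*{The flow}
For $p\in\cN_{2L}$ consider the holomorphic function
\[ \xi_p(q,\zeta)=e^{b(p)/\zeta+\overline{b(p)}\zeta}\,x(q,\zeta),\qquad q\in\cN_{4L},\quad|\arg\zeta|\le\pi/4 . \]
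Since $f(0)<0$, Lemma \ref{lem:x} and \eqref{eq:b} give $|\xi_p|\le e^{-cRs(\zeta)}$. Define a holomorphic vector field $w_p$ along the fibers of $\cZ\to\PP$ by
\[ \iota_{w_p}\sigma^\ov=-\frac{\log(1-\xi_p)}{\xi_p}\,d\xi_p . \]
Here $p$ is held fixed, and the right side is regular at the zeros of $\xi_p$. Because $\sigma^\ov=d\log x\wedge d\log\cX_e^\ov$, the flow $\Phi_p^t$ of $w_p$ acts by
\begin{equation}\label{eq:flow}
x\mapsto x,\qquad\cX_e^\ov\mapsto\cX_e^\ov\,(1-\xi_p)^t .
\end{equation}
Apply Cauchy's estimates in finitely many charts of $\cZ$, on balls of radius $c/s(\zeta)$. They show that each derivative of $w_p$ in $(p,q,\zeta)$ is $O(e^{-cRs(\zeta)})$ for $q\in\cN_{3L}$ and $|\arg\zeta|\le\pi/8$, after decreasing $c$.

\subsubsection*{The curves}
Let $\chi$ be a function of $\arg\zeta$ that vanishes outside $[0,\pi/10]$, equals $1$ for small positive arguments, and is smooth except for its jump at $0$. Off $\RR_+$ put $v_p=-\bar\partial\chi\otimes w_p$ in the sector $|\arg\zeta|\le\pi/8$. Extend $v_p$ to the opposite sector by reality, and by zero elsewhere. The decay of $w_p$ at $0$ and $\infty$ makes $v_p$ smooth, and Lemma \ref{lem:ift} applies with $\epsilon=O(e^{-cR})$. Define
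\[ \Psi_\zeta(p)=\Phi_p^{\chi(\zeta)}(\phi_p(\zeta)) \]
in the first sector, by reality in the opposite one, and as $\phi_p(\zeta)$ elsewhere. The flow is holomorphic in $(t,q,\zeta)$, so
\[ \bar\partial\Psi=d\Phi_p^\chi\,(\bar\partial\phi_p+\bar\partial\chi\otimes w_p)=0 . \]
Thus $\zeta\mapsto\Psi_\zeta(p)$ is real, its graph is holomorphic up to $\RR^\times$ from either side, and it jumps by $\Phi_p^1$ across $\RR_+$. It is smooth in $p$ on all of $\cN_{2L}$.

We have $\phi_p(0)=\phi_p(\infty)=p$ and $\bar\partial\phi_p(0)=0$, and $A$ is $J_0$-holomorphic. Hence, in local coordinates,
\begin{equation}\label{eq:psi}
\Psi_\zeta(p)-p=O\bigl(\epsilon/s(\zeta)\bigr),\qquad
\lambda(p):=\lim_{\zeta\to0}\frac{A(\Psi_\zeta(p))-A(p)}\zeta=O(\epsilon).
\end{equation}
The bounds and the limit hold in $C^1$ with respect to $p$, and $\lambda=\partial_\zeta(A\circ\phi_p)(0)$ is smooth.

\subsubsection*{The coordinates}
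For $p=(u,\theta)\in\cN_{2L}\cap\cN'$ define a twisted character by
\begin{equation}\label{eq:X}
\cX_e(p,\zeta)=\cX_e^\ov(\Psi_\zeta(p),\zeta),\qquad
\cX_m(p,\zeta)=e^{b(p)/\zeta+\overline{b(p)}\zeta}\,\cX_m^p(\Psi_\zeta(p),\zeta),
\end{equation}
and a gauge transformation by
\begin{equation}\label{eq:G}
G(p)=(u,\theta+\delta),\qquad\delta_\gamma=\im\Bigl(\lambda(p)\,\frac{dz_\gamma^\ov}{dA}\Bigr).
\end{equation}

\begin{lemma}\label{lem:rh}
The functions \eqref{eq:X} solve the Riemann-Hilbert problem at $G(p)$ for an arrangement. If $L<|A(p)|\le2L$, the corresponding solution for the BPS rays is small.
\end{lemma}

\begin{proof}
Conditions (1) and (3), and the jumps $T_{\pm e}$ on $\ell_{\pm e}$, are inherited from $\cX^p$ and $\Psi$. The only other jumps are on $\RR_\pm$, and by reality it suffices to examine $\RR_+$. By \eqref{eq:flow}, the pair $(\xi_p,\cX_e^\ov)$ evaluated along the curve jumps there by $T_m$. By \eqref{eq:x}, $(\cX_m,\cX_e)$ is the image of this pair under $T_{-e}^{-1}$, the identity or $T_e$, according to the value of $\vartheta=-\arg A(p)\in[-\pi/2,3\pi/2]$. Using \eqref{eq:pent} we find:
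\[
\begin{array}{c|c|c}
\vartheta&\text{jump on }\RR_+&\text{charges, counterclockwise}\\\hline
{[-\pi/2,0)}&T_{-e}^{-1}T_mT_{-e}=T_{m-e}T_m&m,\ m-e,\ -e\\
{(0,\pi/2]}&T_m&-e,\ m\\
{[\pi/2,\pi)}&T_m&m,\ e\\
{(\pi,3\pi/2]}&T_eT_mT_e^{-1}=T_mT_{m+e}&e,\ m+e,\ m
\end{array}
\]
For $\vartheta=0$ or $\pi$ the rays coincide, with total jump $T_mT_{-e}$ or $T_eT_m$. As $R\to\infty$ the rays $\ell_m$ and $\ell_{m\pm e}$ tend to $\RR_+$. So in every case we have an arrangement for the basis \eqref{eq:bases}. (Where both bases apply, $\ell_e$ is perpendicular to $\RR$. Passing to the BPS rays then only turns the rays on $\RR_\pm$ slightly, with the same result for either basis.)

By \eqref{eq:psi} we may compute $\cX^p(\Psi_\zeta(p),\zeta)$ from \eqref{eq:ov}, with fixed contours. As $\zeta\to0$, the two integrals there tend to their limits for the point $p$ itself, and their total contribution is real. Therefore $\cX_\gamma(p,\zeta)/\cX^\sfl_\gamma(p,\zeta)$ tends to a positive multiple of $\exp(\lambda\,dz^\ov_\gamma/dA)$. This is (4) at $G(p)$.

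If $L<|A(p)|\le2L$, the integrals are $O(e^{-cL})$ by (C). By \eqref{eq:psi}, the other terms in the exponents of \eqref{eq:ov} differ from their values at $p$ by $O(\epsilon)$, uniformly in $\zeta$, and $\delta=O(\epsilon)$. So $h=O(e^{-cL})+O(\epsilon)$, and by Lemma \ref{lem:move} the same holds for the BPS rays.
\end{proof}

\subsection{Extension of the metric}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substituting \eqref{eq:X} into \eqref{eq:form} gives
\begin{equation}\label{eq:key}
\sigma(\zeta)=\Psi_\zeta^*\sigma^\ov(\zeta)+\bigl(\zeta^{-1}db+\zeta\,d\bar b\bigr)\wedge\Psi_\zeta^*\,d\log\cX_e^\ov(\zeta).
\end{equation}
The right side is a smooth closed form on all of $\cN_{2L}$, including the singular fiber and its node. We check that it is a hyperk\"ahler family.

At a point with $A\notin\RR$, the form $\sigma$ is holomorphic in $\zeta$ off four rays and a discrete set. It is continuous off $\RR$ by \eqref{eq:key}, and across $\RR^\times$ because the jumps are symplectic. So it is holomorphic on $\CC^\times$. From \eqref{eq:psi} and $db\wedge dA=0$ we get
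\begin{equation}\label{eq:res}
\lim_{\zeta\to0}\zeta\sigma(\zeta)=\sigma_{-1}^\ov+i\,db\wedge d\theta_e+db\wedge d\lambda .
\end{equation}
Together with $\sigma^\dagger=\sigma$, this shows that $\sigma=\zeta^{-1}\sigma_{-1}+\sigma_0+\zeta\sigma_1$. The coefficients are linear combinations of three values of $\sigma$, so they are smooth on $\cN_{2L}$. This expansion and the identities $\sigma^\dagger=\sigma$, $\sigma\wedge\sigma=0$ then hold everywhere, by continuity.

Adding $i\,db\wedge d\theta_e$ to \eqref{eq:ovres} replaces $\tau^\ov$ by $\tau^\ov+b'$. This multiplies the volume form $\sigma^\ov_{-1}\wedge\bar\sigma^\ov_{-1}$ by $1+\im b'/\im\tau^\ov\ge1$ on the dense set $\cN'$. The product is thus bounded away from zero on the compact set $\cN_{2L}$, independently of $R$. The last term of \eqref{eq:res} changes it by only $O(\epsilon\log^2R)$. So \eqref{eq:hk} holds for large $R$.

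It remains to glue. By Lemma \ref{lem:rh} and the uniqueness in Proposition \ref{prop:far}, over $L<|A|\le2L$ the family \eqref{eq:key} is the pullback by $G$ of the family in that proposition. Let $\kappa(|A|)$ be a smooth cutoff equal to $0$ for $|A|\le L/2$ and to $1$ for $|A|\ge L$. Put $G_\kappa(u,\theta)=(u,\theta+\kappa\delta)$. This map preserves the fibers, extends as the identity over $A=0$, and is $O(\epsilon)$-close to the identity in $C^1$. So it is a diffeomorphism of $\cN_{2L}$, and $(G_\kappa^{-1})^*\sigma$ agrees with the family of Proposition \ref{prop:far} for $|A|>L$.

Doing this at both points of $D$ gives a hyperk\"ahler family on $\cM$. Over $\Delta$ let $\Theta=G\circ G_\kappa^{-1}$, and let $\cX(p,\cdot)$ be the solution \eqref{eq:X} for the point $G_\kappa^{-1}(p)$, moved to the BPS rays. Then (a) and (b) hold. The metric $g$ is asymptotic to $g^\sfl$, so it is positive. By \ref{D3} it dominates a multiple of $|u|^{-1/3}|du|^2$ near infinity. Since $\cM\to\cB$ is proper, $g$ is complete.
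\end{proof}

The Darboux coordinates extend as well. For $\zeta\notin\RR$, the function $\cX_e$ of \eqref{eq:X} and the analytic continuation $e^{b/\zeta+\bar b\zeta}\,x(\Psi_\zeta(p),\zeta)$ of $\cX_m$ are smooth on all of $\cN_{2L}$.

\subsection{Necessity of the gauge transformation}

One might hope to take $\Theta$ to be the identity on all of $\cM'$. For fixed $R$ this is impossible, so the presence of $\Theta$ in Theorem \ref{thm:main} is not an artifact of the method.

\begin{proposition}
For large $R$, the map $\Theta$ is not injective. The small solutions over $\cB\setminus\Delta$ do not extend to a smooth family $\cX'$ on $\cM'$, with $\cX'(p,\cdot)$ a solution at $p$ itself, that defines a hyperk\"ahler metric $g'$ for which $u$ is $J_0$-holomorphic.
\end{proposition}

\begin{proof}
Let $p$ lie on the singular fiber, where $b=\pi Rf(0)<0$. The bounded function $h=\log\bigl(\cX_e^\ov(\Psi_\zeta(p),\zeta)/\cX_e^\ov(p,\zeta)\bigr)$ satisfies $h(0)=\lambda$ and $h^\dagger=-h$, and jumps by $\log(1-\xi_p)$ on $\RR_+$. By Liouville's theorem and (C), followed by Laplace's method,
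\[ \re\lambda(p)=\frac1{2\pi}\int_0^\infty\arg\bigl(1-\xi_p(\phi_p(t),t)\bigr)\frac{dt}t=-\frac{\im x(p,1)+o(1)}{2\pi}\int_0^\infty e^{bs(t)}\frac{dt}t \]
as $R\to\infty$, uniformly in $p$. The singular fiber is not a $J_1$-complex curve, so $x(\cdot,1)$ is nonzero on some circle orbit $\{A=0,\ \theta_e=t_0\}$ with $0<t_0<2\pi$. Since $x$ has weight one, $\im x(\cdot,1)$ takes both signs on that orbit.

Fix $R$ large and let $A\to0$ with $\arg A=-\pi/2$. The angle $\theta_m-(\theta_e-\pi)\arg A/2\pi$ is a smooth coordinate near the orbit \cite[\S4.1]{GMN}, and $\lambda$ is $C^1$-small. So the curve $\theta_e+\delta_e=t_0$ in the fiber over $A$ is a circle close to the orbit, parametrized by $\theta_m$. On it $\re\lambda$ takes values of both signs that stay away from $0$, and $G$ acts by
\[ \theta_m\longmapsto\theta_m+\frac{\re\lambda}{2\pi}\log\frac\Lambda{|A|}+O(1). \]
The oscillation of the displacement eventually exceeds $2\pi$, which is impossible for an injective circle map of degree one. So $G$ and $\Theta$ are not injective on these fibers.

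Suppose that $\cX'$ exists. Let $U\subset\cM'$ lie over a thin sector $0<|A|<2L$ around $\arg A=-\pi/2$. Hyperk\"ahler metrics are real analytic, $g$ is complete, and $U$ deformation retracts into its part over $|A|>L$. Hence the identity map of that part continues to a local isometry $F:(U,g')\to(\cM,g)$ \cite[Ch.~VI, \S6]{KN}. It is holomorphic for every $J_\zeta$. By the identity theorem it preserves $u$, and $\cX\circ F=\cX'$ for $\arg\zeta=\pi/4$, a direction that meets no BPS ray over $U$. Condition (4) gives $\Theta\circ F=\mathrm{id}$. But $F$ maps each torus fiber onto itself, being a local diffeomorphism. So $\Theta$ would be injective on these fibers, a contradiction.
\end{proof}

\end{document}
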